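\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conA}{Assumption A}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\er}{\hfill$\diamondsuit$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\Hf}{H_{\rm f}}
\newcommand{\Heff}{H^\epsi_{\rm eff}}
\newcommand{\Sob}{\mathsf{H}}

\begin{document}

\title{\LARGE\bf A short derivation of the effective $N$-body dynamics
for the massless Nelson model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Teufel \cite{T}, slow and heavy particles coupled to a massless scalar field obey a Schr\"odinger equation with smeared Coulomb potentials, up to an error of order $\epsi\sqrt{\ln(1/\epsi)}\,(1+|t|)$. We give a short proof, in which one explicit operator approximately intertwines the full and the effective Hamiltonian. It yields the same error bounds under a weaker ultraviolet condition.
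\end{abstract}

\section{Introduction}

A charge at rest is surrounded by a static field. When the charge moves slowly, this field is dragged along with only a slight deformation. A system of slow charges should therefore behave like a closed system whose potential energy is the energy of the static field. For the massless Nelson model this was proved in \cite{T}. The difficulty is that the field has modes of arbitrarily low frequency, so that no motion is slow compared to all of them.

The purpose of this paper is to prove the main result of \cite{T}, Theorem~7 there, by a direct computation. We first describe the result and the idea, and then relate both to earlier work.

The Hamiltonian for $N$ particles and the field acts on $L^2(\R^{3N},\mathcal F)$, with $\mathcal F$ the bosonic Fock space. It has the form
\begin{equation}\label{Hdef}
H^\epsi = h^\epsi + \int^\oplus_{\R^{3N}} dx\,H_0(x)\,,\qquad
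h^\epsi=\sum_{j=1}^N\sqrt{1-\epsi^2\Delta_{x_j}}\,.
\end{equation}
Here $\epsi$ is the ratio of the maximal speed of the particles to the speed of the bosons. The operator $H_0(x)$, defined in Section~3, describes the field in the presence of charge distributions $\rho_1,\dots,\rho_N$ fixed at $x=(x_1,\dots,x_N)$. Its ground state $\Omega(x)$ is a coherent state with energy
\begin{equation}\label{E0}
E_0(x)=\sum_{i<j}V_{ij}(x_i-x_j)+e_0\,,
\end{equation}
where
\[
V_{ij}(z)=-\int_{\R^3\times\R^3}dy\,dy'\,\frac{\rho_i(y-z)\,\rho_j(y')}{4\pi|y-y'|}\,,
\qquad e_0=\frac12\sum_{j=1}^N V_{jj}(0)\,.
\]
No gap separates $E_0(x)$ from the rest of the spectrum. Let $\Heff=h^\epsi+E_0$ on $L^2(\R^{3N})$, and write $\Omega$ also for the isometry $\psi(x)\mapsto\psi(x)\Omega(x)$. The result, Theorem~\ref{main} below, is
\begin{equation}\label{result}
\big\|e^{-iH^\epsi t/\epsi}\,\Omega-\Omega\,e^{-i\Heff t/\epsi}\big\|
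\le C\,\epsi\sqrt{\ln(1/\epsi)}\,(1+|t|)\,.
\end{equation}
The logarithm is absent if each particle is infrared regular.

The defect $H^\epsi\Omega-\Omega\Heff$ is of order $\epsi$, which is too large for times of order $\epsi^{-1}$. We therefore take the deformation of the field into account and replace $\Omega$ by
\begin{equation}\label{J}
J=\Omega+i\epsi\sum_{\mu=1}^{3N}\chi_\mu\,u_\mu\,,\qquad
\chi_\mu(x)=\big(H_0(x)-E_0(x)+\epsi\big)^{-1}\partial_\mu\Omega(x)\,,
\end{equation}
where the $u_\mu$ are the velocity operators of the particles. Three observations give (\ref{result}).
\begin{itemize}
\item In $H^\epsi J-J\Heff$ the terms of order $\epsi$ cancel. What remains is $\epsi^2$ times the size of $\Omega$, $\chi_\mu$ and their first two derivatives. Since $J$ acts on wave functions of the particles alone, the velocity is never commuted with a field operator.
\item The kinetic energy is a superposition of translations. Its commutator with a function of $x$ is thus given, exactly, by an integral of Taylor remainders.
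\item The vector $\chi_\mu$ is tangent to the manifold of coherent states, and on tangent vectors $H_0-E_0$ acts as multiplication by the boson energy $|k|$. So the resolvent in (\ref{J}) is division by $|k|+\epsi$, and all bounds on $\chi_\mu$ come from the chain rule and the integral $\int_0^1 r\,(r+\epsi)^{-2}dr\le\ln(1+1/\epsi)$.
\end{itemize}

Let us compare this with the proof in \cite{T}. There a general space-adiabatic theorem without gap condition is established first. It compares $H^\epsi$ with its block-diagonal part on the whole Hilbert space through an integration by parts in time, and a separate lemma then identifies one block with $\Heff$. Its application requires smoothness of $H_0(x)$ in the graph norm, bounds on four derivatives of an expression containing the resolvent, and a bound on the commutator of the velocity with the unbounded operator $H_0$. It also requires a commutator expansion for $h^\epsi$ with remainders up to fourth order, which is only sketched there. Our argument replaces this expansion by an identity and needs none of the other steps. As a by-product, the condition $|k|^4\hat\rho_j\in L^2$ is relaxed to $|k|^{1/2}\hat\rho_j\in L^2$. The general theorem of \cite{T} is neither used nor reproved.

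The ingredients have well known sources. Correcting an adiabatic state and applying Duhamel's formula is standard in the presence of a gap, see \cite{HJ,PST}. Solving the equation for the correction only approximately when there is no gap is the idea of Avron and Elgart \cite{AE}, and doing so by a shift of the resolvent is due to Teufel \cite{Note}. In particular, $\chi_\mu$ is the vector $F_\delta\Omega$ of \cite{T} at $\delta=\epsi$, with a real shift in place of an imaginary one. The representation of $h^\epsi$ by translations is the L\'evy--Khinchin formula, see \cite{I}, and kernel representations have long been used for localization and commutator estimates of relativistic kinetic energies, e.g.\ in \cite{LY,JA}. Our contribution is to arrange these ideas so that the intermediate steps disappear.

Finally we mention related results. Velocity dependent dressing transformations were constructed by Tenuta and Teufel \cite{TT} for quadratic dispersion, and by von Keler and Teufel \cite{KT} for prescribed trajectories. These works use an auxiliary infrared cutoff and go on to higher orders and to radiation, which we do not discuss. Davies' weak coupling limit \cite{Davies} is a different scaling, in which the field stays close to the Fock vacuum. For that limit a denominator analogous to $|k|+\epsi$ appears in \cite{CM}.

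\section{An intertwining estimate without gap condition}

\subsection{Assumptions and results}

Let $n=3N$, $0<\epsi\le1$ and $h(p)=\sum_{j=1}^N\sqrt{1+|p_j|^2}$ for $p\in\R^n$. The operators
\[
h^\epsi=h(-i\epsi\nabla_x)\,,\qquad u_\mu=(\partial_\mu h)(-i\epsi\nabla_x)\,,\quad 1\le\mu\le n\,,
\]
act on $L^2(\R^n,\mathcal K)$ for any separable Hilbert space $\mathcal K$. The Sobolev space $\Sob^2$ is a core for $h^\epsi$. Each $u_\mu$ preserves $\Sob^2$, commutes with $h^\epsi$ and satisfies $\|u_\mu\|\le1$.

Let $C^2_{\rm b}(\R^n,\mathcal K)$ be the space of $C^2$ functions $F:\R^n\to\mathcal K$ with
\[
\|F\|_{C^2}=\sum_{|\alpha|\le2}\,\sup_x\|\partial^\alpha F(x)\|_{\mathcal K}<\infty\,.
\]
We identify such a function with the operator $\psi\mapsto\psi F$ from $L^2(\R^n)$ to $L^2(\R^n,\mathcal K)$. This operator has norm $\sup_x\|F(x)\|$ and maps $\Sob^2$ into $\Sob^2$.

Let $H_0=\int^\oplus dx\,H_0(x)$, where $H_0(x)$ is a measurable family of self-adjoint operators on a separable Hilbert space $\mathcal H_{\rm f}$.

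\begin{conA}
The operator $H^\epsi=h^\epsi+H_0$ is self-adjoint on $D(h^\epsi)\cap D(H_0)$. There are $E\in C^2_{\rm b}(\R^n,\R)$ and $\Omega,\chi_1,\dots,\chi_n\in C^2_{\rm b}(\R^n,\mathcal H_{\rm f})$ such that, for all $x$ and $\mu$, the vectors $\Omega(x)$ and $\chi_\mu(x)$ lie in $D(H_0(x))$ and
\begin{equation}\label{A}
\big(H_0(x)-E(x)\big)\Omega(x)=0\,,\qquad
\big(H_0(x)-E(x)+\epsi\big)\chi_\mu(x)=\partial_\mu\Omega(x)\,.
\end{equation}
\end{conA}

The functions $\chi_\mu$ depend on $\epsi$. The absence of a gap shows only in their size.

\begin{thm}\label{abstract}
Let Assumption {\bf A} hold. Put $\Heff=h^\epsi+E$ on $L^2(\R^n)$ and $M=\|\Omega\|_{C^2}+\sum_\mu\|\chi_\mu\|_{C^2}$. Then for all $t\in\R$
\[
\big\|e^{-iH^\epsi t/\epsi}\,\Omega-\Omega\,e^{-i\Heff t/\epsi}\big\|\le C\,\epsi\,M\,(1+|t|)\,,
\]
where $C$ depends only on $N$ and $\|E\|_{C^2}$.
\end{thm}

\subsection{Proof of Theorem \ref{abstract}}

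We use the following product rule, which is proved at the end of this section.

\begin{lem}\label{product}
For $F\in C^2_{\rm b}(\R^n,\mathcal K)$ the following operators, defined on $\Sob^2(\R^n)$, obey the $L^2$-bounds
\begin{align}
\Big\|[h^\epsi,F]+i\epsi\sum_\mu(\partial_\mu F)\,u_\mu\Big\|&\le C\,\epsi^2\,\|F\|_{C^2}\,,\label{P2}\\
\big\|[h^\epsi,F]\big\|+\big\|[u_\mu,F]\big\|&\le C\,\epsi\,\|F\|_{C^2}\,,\label{P1}
\end{align}
where $C$ depends only on $N$.
\end{lem}

Let $J=\Omega+i\epsi\sum_\mu\chi_\mu u_\mu$, so that $\|J-\Omega\|\le\epsi M$. The operator $J$ maps $\Sob^2$ into $\Sob^2\subset D(h^\epsi)$. By (\ref{A}) it also maps into $D(H_0)$, and on $\Sob^2$ we have
\begin{align*}
(H_0-E)J&=i\epsi\sum_\mu(\partial_\mu\Omega-\epsi\chi_\mu)\,u_\mu\,,\\
[h^\epsi,J]&=[h^\epsi,\Omega]+i\epsi\sum_\mu[h^\epsi,\chi_\mu]\,u_\mu\,,\\
[E,J]&=-\,i\epsi\sum_\mu\chi_\mu\,[u_\mu,E]\,.
\end{align*}
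The left hand sides add up to $R:=H^\epsi J-J\Heff$. Hence
\[
R=\Big([h^\epsi,\Omega]+i\epsi\sum_\mu(\partial_\mu\Omega)\,u_\mu\Big)
+i\epsi\sum_\mu\Big([h^\epsi,\chi_\mu]\,u_\mu-\chi_\mu[u_\mu,E]-\epsi\chi_\mu u_\mu\Big)\,.
\]
Using (\ref{P2}) for the first bracket and (\ref{P1}) for the second, we find $\|R\|\le C\epsi^2M$.

Since $\Sob^2$ is a core for $\Heff$ and $H^\epsi$ is closed, $J$ maps $D(\Heff)$ into $D(H^\epsi)$, and $H^\epsi J-J\Heff=R$ holds on $D(\Heff)$. Duhamel's formula gives
\[
\big\|e^{-iH^\epsi t/\epsi}J-Je^{-i\Heff t/\epsi}\big\|
=\frac1\epsi\,\Big\|\int_0^t ds\;e^{-iH^\epsi(t-s)/\epsi}\,R\,e^{-i\Heff s/\epsi}\Big\|
\le C\,\epsi\,M\,|t|\,.
\]
Replacing $J$ by $\Omega$ on the left costs at most $2\epsi M$. This proves Theorem~\ref{abstract}.\qed

\begin{proof}[Proof of Lemma \ref{product}]
Let $G_s(y)=(4\pi s)^{-3/2}e^{-|y|^2/4s}$ on $\R^3$. The identity $\sqrt\lambda=\frac1{2\sqrt\pi}\int_0^\infty ds\,s^{-3/2}(1-e^{-s\lambda})$ gives, for $q\in\R^3$,
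\[
\sqrt{1+|q|^2}-1=\int_0^\infty\frac{ds\;e^{-s}}{2\sqrt\pi\,s^{3/2}}\,\big(1-e^{-s|q|^2}\big)
=\int_{\R^3}\nu_1(dy)\,\big(1-e^{iq\cdot y}+iq\cdot y\big)\,,
\]
where $\nu_1$ is the positive measure with density $\frac1{2\sqrt\pi}\int_0^\infty ds\,e^{-s}s^{-3/2}G_s(y)$. From $\int dy\,|y|^2G_s(y)=6s$ we get $\int\nu_1(dy)\,|y|^2=3$, so the integrals converge absolutely. Placing one copy of $\nu_1$ on the coordinate subspace of each particle, we obtain a measure $\nu$ on $\R^n$ with $\int\nu(dy)\,|y|^2=n$ and
\[
h(p)=N-\int\nu(dy)\,\big(e^{ip\cdot y}-1-ip\cdot y\big)\,,\qquad
\partial_\mu h(p)=-i\int\nu(dy)\,y_\mu\big(e^{ip\cdot y}-1\big)\,.
\]
Write $\varphi_y(x)=\varphi(x+\epsi y)$. After a Fourier transformation these formulas say that for $\varphi\in\Sob^2$, scalar or vector valued,
\[
h^\epsi\varphi=N\varphi-\int\nu(dy)\,\big(\varphi_y-\varphi-\epsi y\cdot\nabla\varphi\big)\,,\qquad
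u_\mu\varphi=-i\int\nu(dy)\,y_\mu\,(\varphi_y-\varphi)\,.
\]
Both integrands have $L^2$-norm $\mathcal O(|y|^2)$. We insert $\varphi=F\psi$ and $\varphi=\psi$ and subtract. The result is
\begin{align*}
\Big([h^\epsi,F]+i\epsi\sum_\mu(\partial_\mu F)\,u_\mu\Big)\psi
&=-\int\nu(dy)\,\big(F_y-F-\epsi y\cdot\nabla F\big)\,\psi_y\,,\\
[u_\mu,F]\,\psi&=-i\int\nu(dy)\,y_\mu\,(F_y-F)\,\psi_y\,.
\end{align*}
By Taylor's formula the integrands have $L^2$-norm at most $\epsi^2|y|^2\|F\|_{C^2}\|\psi\|$ and $\epsi|y|^2\|F\|_{C^2}\|\psi\|$, respectively. This proves (\ref{P2}) and the bound on $[u_\mu,F]$. The bound on $[h^\epsi,F]$ follows from (\ref{P2}) and $\|u_\mu\|\le1$.
\end{proof}

\section{Application to the massless Nelson model}

Let $\mathcal F$ be the symmetric Fock space over $L^2(\R^3)$, with vacuum $\Omega_0$ and creation and annihilation operators satisfying $[a(f),a^*(g)]=\langle f,g\rangle$. We put $\omega(k)=|k|$ and
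\[
\Hf={\rm d}\Gamma(\omega)\,,\qquad \Phi(f)=\tfrac1{\sqrt2}\big(a(f)+a^*(f)\big)\,,\qquad W(f)=e^{i\Phi(if)}\,.
\]
We need three standard facts about the free field, see \cite[Section X.7]{RS} and \cite{D}.
\begin{enumerate}
\item[(F1)] If $f,\omega^{-1/2}f\in L^2$, then $\|\Phi(f)\xi\|\le\sqrt2\,\|\omega^{-1/2}f\|\,\|\Hf^{1/2}\xi\|+\|f\|\,\|\xi\|$.
\item[(F2)] $W(f)W(g)=W(f+g)$ whenever $\langle f,g\rangle$ is real, and
\[
W(f)\Omega_0=e^{-\|f\|^2/4}\bigoplus_{m\ge0}\frac{(-f/\sqrt2)^{\otimes m}}{\sqrt{m!}}\,.
\]
\item[(F3)] If $f,\omega f\in L^2$, then $W(f)$ maps $D(\Hf)$ onto itself and
\[
\Hf+\Phi(\omega f)=W(f)\Hf W(f)^*-\tfrac12\|\omega^{1/2}f\|^2\,.
\]
\end{enumerate}

The charge distributions are assumed to be real and spherically symmetric, with
\begin{equation}\label{UV}
\rho_j\in L^1(\R^3)\,,\qquad |k|^{1/2}\hat\rho_j\in L^2(\R^3)\,,\qquad 1\le j\le N\,,
\end{equation}
where $\hat\rho_j$ is the unitary Fourier transform. Then $\hat\rho_j$ is real, even and bounded, and $|k|^s\hat\rho_j\in L^2$ for $-1\le s\le\frac12$. We abbreviate
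\[
w_j(k)=|k|^{-3/2}\hat\rho_j(k)\,,\qquad \sigma(x)(k)=\sum_{j=1}^Ne^{ik\cdot x_j}\,\frac{\hat\rho_j(k)}{|k|}\,.
\]
The Hamiltonian $H^\epsi$ is given by (\ref{Hdef}) with
\[
H_0(x)=\Hf+\Phi\big(\omega\,v(x)\big)+V(x)\,,
\]
and as in \cite{T} there are two choices for $v$ and $V$. In the standard Nelson model,
\begin{equation}\tag{SN}
v(x)=\sum_je^{ik\cdot x_j}w_j\,,\qquad V=0\,,
\end{equation}
one assumes the global infrared condition $\sum_jw_j\in L^2$. In the infrared-renormalized model of \cite{Arai,LMS},
\begin{equation}\tag{IR}
v(x)=\sum_j\big(e^{ik\cdot x_j}-1\big)w_j\,,\qquad
V(x)=\tfrac12\|\sigma(0)\|^2-\langle\sigma(x),\sigma(0)\rangle\,,
\end{equation}
no such condition is imposed. Since $|e^{ik\cdot x_j}-1|\le|k||x_j|$ and $|k|w_j\in L^2$, we have $v(x)\in L^2$ in both models.

The quantities $\|\omega^{1/2}v(x)\|$, $\|\omega v(x)\|$ and $V(x)$ are bounded in $x$. By (F1) and the Kato--Rellich theorem, $H_0$ is self-adjoint on $D({\bf 1}\otimes\Hf)$ and $H^\epsi$ is self-adjoint on $D(h^\epsi)\cap D(H_0)$. By (F3),
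\begin{equation}\label{diag}
H_0(x)-E(x)=W(v(x))\,\Hf\,W(v(x))^*\,,\qquad E(x)=V(x)-\tfrac12\|\omega^{1/2}v(x)\|^2\,.
\end{equation}
Thus $H_0(x)$ has the unique ground state $\Omega(x)=W(v(x))\Omega_0$. Now $\omega^{1/2}v(x)$ equals $\sigma(x)$ for (SN) and $\sigma(x)-\sigma(0)$ for (IR), so in both models
\begin{equation}\label{E}
E(x)=-\tfrac12\|\sigma(x)\|^2
=-\frac12\sum_{i,j}\int_{\R^3}dk\;e^{ik\cdot(x_i-x_j)}\,\frac{\hat\rho_i(k)\hat\rho_j(k)}{|k|^2}=E_0(x)\,.
\end{equation}
The last equality is the Fourier representation of the Coulomb energy (\ref{E0}). Because $(1+|k|^{-2})\hat\rho_i\hat\rho_j\in L^1$, we have $E\in C^2_{\rm b}(\R^n,\R)$.

The next proposition supplies the rest of Assumption {\bf A}. We prove it after stating the main theorem.

\begin{prop}\label{corrector}
In both models Assumption {\bf A} holds with $\mathcal H_{\rm f}=\mathcal F$ and with $E$ and $\Omega$ as above. Moreover $\|\Omega\|_{C^2}\le C$ and $\|\chi_\mu\|_{C^2}\le C\Lambda(\epsi)$, where $C$ is independent of $\epsi$ and
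\[
\Lambda(\epsi)^2=\sum_{j=1}^N\int_{\R^3}dk\;\frac{(1+|k|^2)^2\,|\hat\rho_j(k)|^2}{|k|\,(|k|+\epsi)^2}\,.
\]
\end{prop}

Let $P_*=\int^\oplus dx\,|\Omega(x)\rangle\langle\Omega(x)|$. Let $\mathcal U:{\rm Ran}P_*\to L^2(\R^{3N})$ be the unitary map $(\mathcal U\Psi)(x)=\langle\Omega(x),\Psi(x)\rangle_{\mathcal F}$, so that $\mathcal U^*\psi=\psi\,\Omega$.

\begin{thm}\label{main}
Let $\rho_1,\dots,\rho_N$ be real, spherically symmetric and satisfy (\ref{UV}). Let $H^\epsi$ be the Hamiltonian of the (IR) model, or of the (SN) model with $\sum_j\hat\rho_j/|k|^{3/2}\in L^2$, and let
\[
\Heff=h^\epsi+\sum_{i<j}V_{ij}(x_i-x_j)+e_0\,.
\]
Then there is $C<\infty$ such that for all $0<\epsi\le\frac12$ and all $t\in\R$
\begin{equation}\label{mainest}
\Big\|\Big(e^{-iH^\epsi t/\epsi}-\mathcal U^*\,e^{-i\Heff t/\epsi}\,\mathcal U\Big)P_*\Big\|\le C\,\eta(\epsi)\,(1+|t|)\,,
\end{equation}
with $\eta(\epsi)=\epsi\sqrt{\ln(1/\epsi)}$. If $\hat\rho_j/|k|^{3/2}\in L^2$ for every $j$, then one can take $\eta(\epsi)=\epsi$.
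\end{thm}

\begin{rem}
The hypotheses of \cite[Theorem 7]{T} are $\rho_j\in L^1$ and $|k|^s\hat\rho_j\in L^2$ for $s=-1$ and $s=4$. They imply (\ref{UV}), so Theorem~\ref{main} contains that theorem.
\er\end{rem}

\begin{rem}
In the arXiv version of \cite{T} the term $\langle\sigma(x),\sigma(0)\rangle$ in the (IR) potential is printed with a plus sign. The minus sign is the one for which $E=E_0$, as asserted there. The proof does not depend on this choice: for any real $V\in C^2_{\rm b}$ it gives (\ref{mainest}) with $\Heff=h^\epsi+E$ and $E$ as in (\ref{diag}).
\er\end{rem}

\begin{proof}[Proof of Proposition \ref{corrector}]
Consider the real Hilbert space
\[
\mathfrak h=\big\{f\in L^2(\R^3):\ f(-k)=\overline{f(k)}\,\big\}\,.
\]
Inner products of its elements are real, and it contains $v(x)$ for every $x$. Define $\Theta:\mathfrak h\to\mathcal F$ by $\Theta(f)=W(f)\Omega_0$. By (F2), $\Theta$ is the product of a Gaussian and an everywhere convergent power series, so it is $C^\infty$. Also by (F2), $\Theta(f+g)=W(f)\Theta(g)$. Differentiating at $g=0$ gives
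\begin{equation}\label{Theta}
\Theta^{(m)}(f)=W(f)\,\Theta^{(m)}(0)\,,\qquad
\Theta'(f)\,g=-\tfrac1{\sqrt2}\,W(f)\,(0,g,0,0,\dots)\,.
\end{equation}
Since $W(f)$ is unitary, the first identity shows that each derivative of $\Theta$ is bounded uniformly on $\mathfrak h$. The second identity and (\ref{diag}) show that, for $g\in\mathfrak h$ with $\omega g\in L^2$, the vector $\Theta'(v(x))\,g$ lies in $D(H_0(x))$ and
\begin{equation}\label{tangent}
\big(H_0(x)-E(x)\big)\,\Theta'(v(x))\,g=\Theta'(v(x))\,(\omega g)\,.
\end{equation}

Put $g_\mu(x)=(\omega+\epsi)^{-1}\partial_\mu v(x)$. In both models we have the pointwise bounds
\begin{align*}
|\partial_x^\alpha v|&\le\sum_j|k|^{|\alpha|-3/2}\,|\hat\rho_j|&&\text{for }|\alpha|=1,2\,,\\
|\partial_x^\alpha g_\mu|&\le\sum_j\frac{(1+|k|^2)\,|\hat\rho_j|}{|k|^{1/2}(|k|+\epsi)}&&\text{for }|\alpha|\le2\,.
\end{align*}
The right hand sides are in $L^2$ by (\ref{UV}). By dominated convergence, $v$ and $g_\mu$ are therefore $C^2$ maps into $\mathfrak h$. The first and second derivatives of $v$ are bounded, and $\|g_\mu\|_{C^2}\le C\Lambda(\epsi)$. Moreover $|\omega g_\mu|\le|\partial_\mu v|$, so $\omega g_\mu\in L^2$.

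We have $\Omega=\Theta(v)$, and we define
\[
\chi_\mu=\Theta'(v)\,g_\mu\,.
\]
Then (\ref{tangent}) gives $(H_0-E+\epsi)\chi_\mu=\Theta'(v)\,\partial_\mu v=\partial_\mu\Omega$, so (\ref{A}) holds. By the chain rule, a derivative of $\chi_\mu$ of order at most two is a finite sum of terms $\Theta^{(m)}(v)(f_1,\dots,f_m)$ with $m\le3$. In each term one argument is some $\partial^\alpha g_\mu$ with $|\alpha|\le2$, and the others are first or second derivatives of $v$. Hence $\|\chi_\mu\|_{C^2}\le C\Lambda(\epsi)$. In the same way $\|\Omega\|_{C^2}\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As operators, $\mathcal U^*=\Omega$ and $P_*=\Omega\,\mathcal UP_*$. So the operator in (\ref{mainest}) equals $(e^{-iH^\epsi t/\epsi}\Omega-\Omega e^{-i\Heff t/\epsi})\,\mathcal UP_*$. By (\ref{E}), Proposition~\ref{corrector} and Theorem~\ref{abstract}, its norm is at most $C\epsi\,(1+\Lambda(\epsi))(1+|t|)$. Finally,
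\[
\Lambda(\epsi)^2\le4\sum_j\bigg(\big\||k|^{1/2}\hat\rho_j\big\|^2
+\int_{|k|\le1}dk\;\frac{|\hat\rho_j(k)|^2}{|k|\,(|k|+\epsi)^2}\bigg)\,.
\]
The last integral is at most
\[
4\pi\|\hat\rho_j\|_\infty^2\int_0^1\frac{r\,dr}{(r+\epsi)^2}\le4\pi\|\hat\rho_j\|_\infty^2\,\ln(1+1/\epsi)\,,
\]
which gives the first claim. It is also at most $\|\hat\rho_j/|k|^{3/2}\|^2$, which gives the second.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arai} A.\ Arai, Ground state of the massless Nelson model without infrared cutoff in a non-Fock representation, Rev.\ Math.\ Phys.\ {\bf 13} (2001), 1075--1094.

\bibitem{AE} J.\,E.\ Avron and A.\ Elgart, Adiabatic theorem without a gap condition, Commun.\ Math.\ Phys.\ {\bf 203} (1999), 445--463.

\bibitem{CM} E.\ C\'ardenas and D.\ Mitrouskas, Radiative corrections to the dynamics of a tracer particle coupled to a Bose scalar field, arXiv:2405.05251.

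\bibitem{Davies} E.\,B.\ Davies, Particle-boson interactions and the weak coupling limit, J.\ Math.\ Phys.\ {\bf 20} (1979), 345--351.

\bibitem{D} J.\ Derezi\'nski, Van Hove Hamiltonians -- exactly solvable models of the infrared and ultraviolet problem, Ann.\ Henri Poincar\'e {\bf 4} (2003), 713--738.

\bibitem{HJ} G.\,A.\ Hagedorn and A.\ Joye, A time-dependent Born-Oppenheimer approximation with exponentially small error estimates, Commun.\ Math.\ Phys.\ {\bf 223} (2001), 583--626.

\bibitem{I} T.\ Ichinose, Magnetic relativistic Schr\"odinger operators and imaginary-time path integrals, arXiv:1403.5889.

\bibitem{JA} D.\,H.\ Jakubassa-Amundsen, Heat kernel estimates and spectral properties of a pseudorelativistic operator with magnetic field, arXiv:0709.1034.

\bibitem{KT} J.\ von Keler and S.\ Teufel, Non-adiabatic transitions in a massless scalar field, arXiv:1204.0344.

\bibitem{LY} E.\,H.\ Lieb and H.-T.\ Yau, The stability and instability of relativistic matter, Commun.\ Math.\ Phys.\ {\bf 118} (1988), 177--213.

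\bibitem{LMS} J.\ L\H{o}rinczi, R.\,A.\ Minlos and H.\ Spohn, Infrared regular representation of the three-dimensional massless Nelson model, Lett.\ Math.\ Phys.\ {\bf 59} (2002), 189--198.

\bibitem{PST} G.\ Panati, H.\ Spohn and S.\ Teufel, The time-dependent Born-Oppenheimer approximation, arXiv:0712.4369.

\bibitem{RS} M.\ Reed and B.\ Simon, {\em Methods of Modern Mathematical Physics II}, Academic Press, 1975.

\bibitem{TT} L.\ Tenuta and S.\ Teufel, Effective dynamics for particles coupled to a quantized scalar field, Commun.\ Math.\ Phys.\ {\bf 280} (2008), 751--805.

\bibitem{Note} S.\ Teufel, A note on the adiabatic theorem without gap condition, Lett.\ Math.\ Phys.\ {\bf 58} (2001), 261--266.

\bibitem{T} S.\ Teufel, Effective $N$-body dynamics for the massless Nelson model and adiabatic decoupling without spectral gap, Ann.\ Henri Poincar\'e {\bf 3} (2002), 939--965. Numbering refers to arXiv:math-ph/0203046.

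\end{thebibliography}

\end{document}
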